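\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[numbers]{natbib}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\eps}{\varepsilon}
\newcommand{\Cal}{\textup{Cal}}
\newcommand{\Ber}{\textup{Ber}}
\newcommand{\Reg}{\textup{Reg}}
\newcommand{\smCE}{\textup{smCE}}
\newcommand{\ind}{\mathbf 1}

\title{What Exactly Truthful Calibration Measures Can Detect}
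\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\citet{GHHUW} proved that no calibration measure for sequential binary prediction is exactly truthful, complete, and sound. We determine how much of calibration survives exact truthfulness. For independent outcomes, a truthful and complete measure can detect a distribution of reports and outcomes if and only if its U-calibration error is positive, that is, if and only if the reports are worse than the base rate for some decision maker. One strictly truthful measure detects all these distributions. For reports of polynomial precision it estimates the V-calibration error, which is within a factor $2$ of the U-calibration error, at the nearly optimal rate $\widetilde O(T^{-1/2})$. We then find how much feedback must be withheld to recover full calibration. If outcomes are released in batches of size $B$, smooth calibration error $\eps$ can be tested truthfully if and only if $B=\Omega(1/\eps)$. Polynomially many rounds suffice if and only if $B$ is at least $\eps^{-4/3}$, up to logarithmic factors. Finally, for arbitrarily correlated outcomes, we show that no exactly truthful mechanism penalizes all badly miscalibrated transcripts while giving vanishing error to honest forecasts of fair coins. This holds even if the predictor commits to its whole strategy in advance.
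\end{abstract}

\section{Introduction}

A probabilistic predictor is calibrated if an event that it assigns probability $p$ occurs with frequency about $p$ \citep{Dawid,FV}. A \emph{calibration measure} scores a transcript of reports and outcomes by how far it is from this ideal. Once a predictor is judged by such a score, we would like honest reporting to minimize it. \citet{HQYZ} called this property \emph{truthfulness}, showed that the standard measures lack it, and constructed a measure that has it up to a constant factor.

Exact truthfulness is attainable when all reports are made before any outcome is seen \citep{HHW}. In sequential prediction it is not. \citet{GHHUW} proved that an exactly truthful measure cannot be both \emph{complete} (vanishing on calibrated data) and \emph{sound} (non-vanishing on all miscalibrated data), even for independent outcomes.

Their theorem exhibits one kind of miscalibration that a truthful measure must miss. It does not say whether a truthful and complete measure can detect anything at all. The following example suggests that the hard instance is special.

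\begin{example}\label{ex:intro}
The outcomes are fair coins. A \emph{hedger} reports $1$ before each one and $1/2$ before each zero. A \emph{bluffer} reports $0.1$ or $0.9$ at random, independently of the outcome. Both are miscalibrated, and the hedger is the hard instance of \citet{GHHUW}. A decision maker who follows the hedger never does worse than with the base rate $1/2$. A decision maker who follows the bluffer can do much worse.
\end{example}

The largest loss of this kind, over all decision makers, is the \emph{U-calibration error} of \citet{KPST}. We show that the distinction in Example~\ref{ex:intro} is exactly the boundary of truthful measurement. We then examine the two assumptions behind that boundary, immediate feedback and independence.

\subsection{Our Contributions}

Our main result is a characterization (Theorem~\ref{thm:main}). For independent outcomes, a truthful and complete measure can detect a distribution if and only if its U-calibration error is positive. Moreover, a single strictly truthful measure converges on every distribution to the V-calibration error, which is within a factor $2$ of the U-calibration error. If distinct report values are more than $1/T$ apart, the estimation error is $O(\log^{3/2}T/\sqrt T)$. No estimator, truthful or not, beats $1/\sqrt T$. Under every joint distribution of outcomes, the same measure gives the honest predictor expected error at most $3/T$. To our knowledge, no complete and exactly truthful sequential measure that detects any miscalibration was known.

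Our second result is a measure whose guarantee holds on every transcript (Proposition~\ref{prop:pathwise}). It is strictly truthful for independent outcomes and satisfies the original completeness and soundness conditions of \citet{HQYZ} (Corollary~\ref{cor:hqyz}). \citet[Appendix~A]{GHHUW} show that those conditions are incompatible with truthfulness for all joint distributions. Their theorem therefore cannot be extended to independent outcomes.

Our third result connects the sequential and batch settings (Theorem~\ref{thm:batch}). Suppose outcomes are released every $B$ rounds, and we want to tell calibrated reports from reports with smooth calibration error $\eps$. There are two thresholds. Below $B=\Theta(1/\eps)$, no number of rounds suffices for an exactly truthful test. Above it, a finite number suffices, but this number is exponential in a power of $\eps^{-4/3}/B$. It becomes polynomial at $B=\Theta(\eps^{-4/3})$, far below the $1/\eps^2$ rounds needed to test calibration from one batch. As a corollary, exact truthfulness, completeness, and soundness are compatible if and only if $B\to\infty$.

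Our fourth result concerns correlated outcomes (Theorem~\ref{thm:mechanism}). Earlier impossibility results apply to functions of the transcript. One might hope to escape them with extra messages, advance commitment, or queries about counterfactual histories. We show that none of these helps: no proper scoring rule on whole sequences can measure calibration, or even U-calibration, on every transcript.

We leave a logarithmic gap in the estimation rate and a polynomial gap in the exponent between the two thresholds. For general mechanisms we prove an impossibility but not a characterization.

\subsection{Related Work}

\paragraph{Truthfulness.}
The closest work is \citet{GHHUW}. Besides their impossibility results, they construct measures that are truthful up to a factor $1+\exp(-\Omega(T^{1-\eps}))$. Our Lemma~\ref{lem:hybrid} is their hybrid argument, stated for general distributions and batch sizes. They also describe two independent manuscripts of Dewasurendra that prove impossibility under truthfulness for all joint distributions. The batch measure of \citet{HHW} rests on the fact that a squared sum of residuals is truthful for independent outcomes. Section~\ref{sec:batch} builds on that fact.

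\paragraph{Decision-theoretic calibration.}
U-calibration and V-calibration are due to \citet{KPST}. \citet{QZ} show that these measures are far from truthful, and give a decision-theoretic measure that is truthful up to a constant factor for independent outcomes. They also show that a complete measure dominating U-calibration on every transcript has a large truthfulness gap for correlated outcomes. That argument uses reports that are arbitrarily close together. Theorem~\ref{thm:mechanism} concerns only exact truthfulness, but it covers all mechanisms and uses transcripts that are far from calibrated in the smooth sense of \citep{KF,BGHN}.

\paragraph{Borrowed tools.}
Replacing each score by a lottery before applying a monotone function is the device of \citet{WFVPK} for forecasting competitions. The one-bit estimator in Section~\ref{sec:rate} adapts the hierarchical estimators of local differential privacy \citep{BS,CKS}. Subtracting a sampling threshold and adding a small proper loss follows \citet{GHHUW}. We use that step to obtain exact rather than approximate truthfulness.

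\section{Technical Overview}

\paragraph{The obstruction.}
Fix the past and suppose that future reports are honest. As a function of the current round, a truthful measure is then a proper loss. If the U-calibration error is zero, every proper loss weakly prefers the predictor to the base rate. Replacing rounds one at a time shows that the measure has the same preference.

\paragraph{The construction.}
Regret under one proper loss is truthful but can be negative, so it is not a complete measure. Taking a positive part, or a maximum over losses, destroys truthfulness. We repair this by letting each round toss one coin whose bias is one proper loss. The expectation of any increasing function of these coins is proper in every round. The base rate is estimated from rounds that toss no coin.

Dividing the rounds among $K$ losses costs a factor $\sqrt K$. To avoid it, we first learn which loss to use and then test only that loss. The predictor now has a reason to distort the learning phase. However, an honest predictor passes every possible test with high probability, so the stakes in that phase are tiny. We learn only from \emph{signed} combinations of proper losses. A tiny positive multiple of these losses then cancels every negative coefficient.

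\paragraph{Batches.}
Within a batch we may use cross terms between residuals. They have mean about $B^2\eps^2$ under miscalibration, but they need a proper loss alongside them to be truthful. That loss rewards an accurate predictor by as much as $B$, which hides miscalibration below $B^{-1/2}$. We activate both terms only when the batch score exceeds a threshold. The expected overshoot is about $\sqrt B$ at a typical threshold and $O(1)$ at an exponentially unlikely one. This gives the resolutions $B^{-3/4}$ and $B^{-1}$.

\paragraph{Correlated outcomes.}
The optimal expected error of a mechanism is a concave function of the predictor's belief. We move this belief along a martingale that visits all outcome sequences in lexicographic order. When a sequence is visited, the forecasts along it are miscalibrated, and we remove a small fraction of its mass. Each removal lowers the concave function, so its initial value cannot have been small.

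\section{Preliminaries}

Write $[T]=\{1,\dots,T\}$ and $x_+=\max\{x,0\}$. The letters $c,C$ denote positive absolute constants. All functions are Borel.

\subsection{Sequential Prediction and Truthfulness}

A \emph{calibration measure} is a map $\Cal_T:[0,1]^T\times\{0,1\}^T\to\R_{\ge0}$. We cut the rounds into consecutive blocks of length $B$, of which the last may be shorter. A \emph{$B$-strategy} $S$ chooses each report as a function of the outcomes in earlier blocks. The case $B=1$ is ordinary sequential prediction.

\begin{definition}[Truthfulness]
A measure is \emph{$B$-truthful} if, for every $p\in[0,1]^T$, independent outcomes $Y_t\sim\Ber(p_t)$, and every $B$-strategy $S$,
\[
\E[\Cal_T(p,Y)]\le\E[\Cal_T(S(Y),Y)].
\]
It is \emph{strictly} $B$-truthful if the inequality is strict whenever $\Pr[S(Y)\ne p]>0$. We omit $B$ when $B=1$.
\end{definition}

For $B=1$ this is the notion in the main theorem of \citet{GHHUW}. Correlated outcomes are treated in Section~\ref{sec:correlated}.

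A function $\ell:[0,1]^b\times\{0,1\}^b\to\R$ is a \emph{proper loss on $b$ rounds} if, for every $p\in[0,1]^b$ and independent $Y_t\sim\Ber(p_t)$, the report $r=p$ minimizes $\E[\ell(r,Y)]$. It is strictly proper if the minimizer is unique. Proper losses are closed under non-negative combinations and under adding a function of $y$. A proper loss on one round is monotone in $r$ for each $y$, and hence bounded.

\subsection{Completeness, Soundness and U-Calibration}

Let $\cD$ be the law of a pair $(R,Y)\in[0,1]\times\{0,1\}$, with base rate $\mu=\E[Y]$. It is \emph{calibrated} if $\E[Y\mid R]=R$. Let $\cD_\mu$ be the calibrated law with $R=\mu$ and $Y\sim\Ber(\mu)$. We identify a transcript with its empirical distribution when evaluating functions of $\cD$.

\begin{definition}
A sequence $(\Cal_T)$ is \emph{complete} if $\E_{\cD^T}[\Cal_T]\to0$ for every calibrated $\cD$. It \emph{detects} $\cD$ if $\liminf_T\E_{\cD^T}[\Cal_T]>0$. It is \emph{sound} if it detects every miscalibrated $\cD$.
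\end{definition}

The smooth calibration error is $\smCE(\cD)=\sup_f|\E[f(R)(Y-R)]|$, over $1$-Lipschitz $f:[0,1]\to[-1,1]$. It vanishes exactly on calibrated laws.

For a one-round proper loss $\ell$ with values in $[0,1]$, put
\[
h_\ell(\mu)=\E_{\cD_\mu}[\ell],\qquad \Reg_\ell(\cD)=\E_\cD[\ell]-h_\ell(\mu).
\]
The function $h_\ell$ is a minimum of affine functions with slopes in $[-1,1]$, so it is concave and $1$-Lipschitz. The \emph{U-calibration error} $U(\cD)$ is the supremum of $\Reg_\ell(\cD)$ over all such $\ell$. It is non-negative, and by concavity it vanishes on calibrated laws. The \emph{V-calibration error} $V(\cD)$ is the supremum over the threshold losses
\[
\ell^\alpha(r,y)=\alpha(1-y)\ind[r>\alpha]+(1-\alpha)y\ind[r\le\alpha],\qquad\alpha\in(0,1],
\]
for which $h_{\ell^\alpha}(\mu)=\min\{\alpha(1-\mu),(1-\alpha)\mu\}$. Note that $\ell^1=0$.

\begin{lemma}[{\citet[Theorem~8]{KPST}}]\label{lem:UV}
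$V(\cD)\le U(\cD)\le2V(\cD)$.
\end{lemma}

The cited theorem is stated for transcripts, with both sides scaled by $2T$ and with ties at $r=\alpha$ split evenly. The tie rule does not affect the supremum over $\alpha$. The statement for general $\cD$ follows from the law of large numbers and the Glivenko--Cantelli theorem.

\subsection{Continuation Losses}

Fix $p\in[0,1]^T$, a block $I$, and a transcript $z$ of the earlier blocks. The \emph{continuation loss} $W(r,y)$ is the expectation of $\Cal_T$ when the transcript starts with $z$, equals $(r,y)$ on $I$, and then has reports $p_t$ and independent outcomes $\Ber(p_t)$.

\begin{lemma}\label{lem:local}
If every continuation loss is (strictly) proper, then $\Cal_T$ is (strictly) $B$-truthful. Conversely, if $\Cal_T$ is $B$-truthful, then $W$ is proper whenever $z$ contains no pair with $r_t=1-y_t$.
\end{lemma}

\begin{proof}
Let $S^j$ follow $S$ for $j$ blocks and report $p$ afterwards. Conditioning on the first $j-1$ blocks shows that the expected error of $S^j$ is at least that of $S^{j-1}$. In the strictly proper case it is larger if $S$ misreports in block $j$ with positive probability. This proves the first claim.

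For the converse, fix $q,r\in[0,1]^I$. Take the product distribution whose means are the reports of $z$ before $I$, then $q$ on $I$, then $p$. The outcomes of $z$ have positive probability. Reporting $r$ on $I$ after these outcomes, and honestly otherwise, changes the expected error by a positive multiple of $\E_{Y\sim q}[W(r,Y)-W(q,Y)]$. This quantity is therefore non-negative.
\end{proof}

\begin{lemma}[Hybrid lemma]\label{lem:hybrid}
Let $\Cal_T$ be $B$-truthful with values in an interval $J$, and let $\Pr_\cD[R=1-Y]=0$. Suppose $\zeta\ge0$ and every $J$-valued proper loss $\ell$ on $b\le B$ rounds satisfies $\E_{\cD^b}[\ell]\le\E_{\cD_\mu^b}[\ell]+\zeta$. Then
\[
\E_{\cD^T}[\Cal_T]\le\E_{\cD_\mu^T}[\Cal_T]+\zeta\lceil T/B\rceil.
\]
\end{lemma}

\begin{proof}
Let hybrid $j$ draw the first $j$ blocks from $\cD$ and the rest from $\cD_\mu$. Condition on the first $j-1$ blocks. By Lemma~\ref{lem:local}, the continuation loss of block $j$ with $p=(\mu,\dots,\mu)$ is almost surely proper. So hybrid $j$ exceeds hybrid $j-1$ by at most $\zeta$. Sum over $j$.
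\end{proof}

\section{Exact Truthfulness and U-Calibration}

We now state the characterization.

\begin{theorem}[Characterization]\label{thm:main}
A truthful and complete sequence of measures that detects $\cD$ exists if and only if $U(\cD)>0$. More precisely:
\begin{enumerate}
\item If $U(\cD)=0$, every truthful measure satisfies $\E_{\cD^T}[\Cal_T]\le\E_{\cD_\mu^T}[\Cal_T]$.
\item There are strictly truthful measures $(\Cal_T)_{T\ge3}$ with $\E_{\cD^T}|\Cal_T-V(\cD)|\to0$ for every $\cD$. If the values of $R$ are more than $1/T$ apart, or $R$ has a density bounded by $\sqrt T$, then
\[
\E_{\cD^T}\bigl|\Cal_T-V(\cD)\bigr|\le\frac{C\log^{3/2}T}{\sqrt T}.
\]
\item For the measures in part~2 and every joint distribution of outcomes, reporting $\E[Y_t\mid Y_{<t}]$ gives expected error at most $3/T$.
\end{enumerate}
\end{theorem}

The first sentence follows from parts 1 and 2 and Lemma~\ref{lem:UV}. The rate is optimal up to logarithms. Indeed, the constant report $1/2$ has $V=0$ when $\mu=1/2$ and $V\ge\eps$ when $\mu=1/2+\eps$, and telling these apart takes $\Omega(1/\eps^2)$ samples.

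\begin{proof}[Proof of part 1]
The loss $\ind[r=1-y]$ is proper and has $h=0$, so $U(\cD)=0$ gives $\Pr_\cD[R=1-Y]=0$. Every one-round proper loss is bounded and can be rescaled into $[0,1]$. Hence Lemma~\ref{lem:hybrid} applies with $\zeta=0$.
\end{proof}

\subsection{A Truthful Measure for Every Transcript}

The following lottery is our basic building block. Let $\ell_1,\dots,\ell_K$ be one-round proper losses with values in $[0,1]$, and let $\tau\ge0$. Given a transcript of $n$ rounds, draw independent uniform labels $a_t\in\{0,\dots,K\}$. If $a_t\ge1$, draw a bit $\beta_t\sim\Ber(\ell_{a_t}(r_t,y_t))$. Define
\begin{gather}
\hat L_k=\frac{K+1}n\sum_{t:\,a_t=k}\beta_t,\qquad
\hat\mu=\min\Bigl\{1,\ \frac{K+1}n\sum_{t:\,a_t=0}y_t\Bigr\},\notag\\
Z^\tau(r,y)=\E\Bigl[\Bigl(\max_k\bigl(\hat L_k-h_{\ell_k}(\hat\mu)\bigr)-\tau\Bigr)_+\Bigr],\label{eq:lottery}
\end{gather}
where the expectation is over the labels and bits.

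\begin{lemma}\label{lem:lottery}
As a function of any one round, with the other rounds fixed, $Z^\tau$ is a proper loss.
\end{lemma}

\begin{proof}
Condition on all labels and on the bits of the other rounds. If $a_t=0$, the result depends on round $t$ only through $y_t$. If $a_t=k\ge1$, it equals $z_0+(z_1-z_0)\ell_k(r_t,y_t)$. Here $z_0\le z_1$ are the values for $\beta_t=0$ and $\beta_t=1$, and they do not depend on $(r_t,y_t)$. Both cases are proper, and so is their average.
\end{proof}

\begin{proposition}\label{prop:pathwise}
Let $K\log(2K)\le T$. The measure $\Cal_T=Z^0+T^{-2}\sum_t(r_t-y_t)^2$ is strictly truthful, and on every transcript
\[
\Bigl|\Cal_T(r,y)-\max_k\Reg_{\ell_k}(r,y)_+\Bigr|\le C\sqrt{\frac{K\log(2K)}T}.
\]
\end{proposition}

\begin{proof}
Strict truthfulness follows from Lemmas~\ref{lem:local} and~\ref{lem:lottery}. Each $\hat L_k$, and $\hat\mu$ before truncation, is an unbiased estimate of the corresponding transcript average. It is a sum of independent terms in $[0,(K+1)/T]$ with total variance at most $(K+1)/T$. By Bernstein's inequality and a union bound, the expected maximum of the $K+1$ deviations is $O(\sqrt{K\log(2K)/T})$. Finally, each $h_{\ell_k}$ is $1$-Lipschitz.
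\end{proof}

\begin{corollary}\label{cor:hqyz}
Some strictly truthful sequence satisfies the completeness and soundness conditions of \citet{HQYZ}. Namely, $\Cal_T(y,y)=0$ and $\Cal_T(1-y,y)\ge1/4-o(1)$ for all $y$, and the expected error of a constant report $q$ on i.i.d.\ $\Ber(p)$ outcomes tends to $0$ if $q=p$ and is bounded away from $0$ otherwise.
\end{corollary}

\begin{proof}
Use $\ell_k=\ell^{k/K}$ with $K=2\lceil T^{1/3}\rceil$. On $(y,y)$ all bits are zero. On $(1-y,y)$ the loss $\ell^{1/2}$ has regret at least $1/4$. If $q=p$, the empirical regret of each loss is at most $2|\bar y-p|$, where $\bar y$ is the mean outcome. If $q\ne p$, a threshold $\alpha$ strictly between them has population regret $|\alpha-p|$.
\end{proof}

\subsection{A Nearly Optimal Rate}\label{sec:rate}

We now construct the measure in parts 2 and 3 of Theorem~\ref{thm:main}. Let $K=2^J$ be the least power of two with $K\ge T$. Put $\ell_k=\ell^{k/K}$ and $h_k=h_{\ell_k}$ for $k\in[K]$, and put $\ell_0=0$. Set
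\[
n=\lfloor T/3\rfloor,\qquad\gamma=\frac1{KT^2},\qquad\tau=\sqrt{\frac{8\log(6/\gamma)}n}.
\]
The first $3n$ rounds form three consecutive phases of length $n$.

\paragraph{Phase 1: the base rate.} Let $\tilde\mu$ be the mean outcome in this phase.

\paragraph{Phase 2: choosing a loss.} In each round $t$, draw a uniform level $j_t\in\{0,\dots,J\}$. For each dyadic interval $(a,b]\subseteq(0,K]$ of length $2^{j_t}$, draw an independent uniform sign $\sigma_{t,(a,b]}$. Let
\[
u_t=\sum_{(a,b]}\sigma_{t,(a,b]}\bigl(\ell_b(r_t,y_t)-\ell_a(r_t,y_t)\bigr).
\]
The sequence $k\mapsto\ell_k(r,y)$ is unimodal with values in $[0,1]$, so $|u_t|\le2$. Draw $w_t\in\{-2,2\}$ with mean $u_t$.

Binary expansion writes $(0,k]$ as a disjoint union of dyadic intervals of distinct lengths. Let $s_{t,k}$ be the sign of the one of length $2^{j_t}$, or $0$ if there is none. Define
\[
\tilde L_k=\frac{J+1}n\sum_ts_{t,k}w_t,\qquad
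\hat k=\arg\max_{k\in[K]}\bigl(\tilde L_k-h_k(\tilde\mu)\bigr),
\]
with ties broken by index.

\paragraph{Phase 3: testing it.} Let $Z_k$ be the function \eqref{eq:lottery} of this phase, for the single loss $\ell_k$ and the threshold $\tau$.

\medskip
The measure is
\begin{equation}\label{eq:measure}
\Cal_T(r,y)=\E\bigl[Z_{\hat k}\bigr]+\gamma\sum_{t=1}^T\Bigl((r_t-y_t)^2+\sum_{k=1}^K\ell_k(r_t,y_t)\Bigr),
\end{equation}
where the expectation is over the coins of Phase~2. The second term is at most $2/T$. One draw of all the coins gives an unbiased value of \eqref{eq:measure} in polynomial time.

The next lemma shows that an honest predictor hardly cares which loss is chosen.

\begin{lemma}\label{lem:risk}
For any joint distribution of the Phase~3 outcomes and any $k$, reporting the conditional means $p_t$ gives $\E[Z_k]\le\gamma$.
\end{lemma}

\begin{proof}
Let $\bar p$ be the average of the $p_t$ in the phase, and let $\hat L,\hat\mu$ be the estimates in \eqref{eq:lottery}. The differences $\hat L-\frac1n\sum_th_k(p_t)$ and $\frac2n\sum_{a_t=0}Y_t-\bar p$ are averages of martingale differences with conditional ranges of length $2$. By the Azuma--Hoeffding inequality, outside an event of probability $3e^{-n\tau^2/8}$ the first is at most $\tau/2$ and the second is at most $\tau/2$ in absolute value. Concavity then gives
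\[
\hat L\le h_k(\bar p)+\tau/2\le h_k(\hat\mu)+\tau.
\]
Since $\hat L\le2$ always, $\E[Z_k]\le6e^{-n\tau^2/8}=\gamma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, parts 2 and 3]
Part~3 follows from Lemma~\ref{lem:risk}, applied conditionally on the first two phases, since $\gamma+2/T\le3/T$.

\emph{Truthfulness.} We check that every continuation loss is strictly proper. In Phase~1 and after Phase~3, the report enters only the second term of \eqref{eq:measure}, which is strictly proper. In Phase~3, the first term is a mixture of the $Z_k$ with weights fixed by the past, so Lemma~\ref{lem:lottery} applies.

Now let $t$ lie in Phase~2. In the continuation, Phase~3 is honest and independent of the earlier phases. By Lemma~\ref{lem:risk} it contributes $z_{\hat k}$, for numbers $z_k\in[0,\gamma]$ that do not depend on round $t$. Condition on the other rounds of Phases 1 and 2 and on all coins of Phase~2 except $w_t$. Then $\hat k$ equals $k_+$ or $k_-$ according to the sign of $w_t$, where $k_\pm$ do not depend on $(r_t,y_t)$. The first term of \eqref{eq:measure} contributes
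\[
\frac{z_{k_+}+z_{k_-}}2+\frac{z_{k_+}-z_{k_-}}4\,u_t.
\]
Each $\ell_k(r_t,y_t)$ appears in $u_t$ with a coefficient of absolute value at most $2$. It therefore appears here with a coefficient of at least $-\gamma/2$. The second term of \eqref{eq:measure} adds $\gamma$ to each coefficient. So the continuation loss is a constant, plus a non-negative combination of the $\ell_k$, plus $\gamma(r_t-y_t)^2$. This is strictly proper, and Lemma~\ref{lem:local} gives strict truthfulness.

\emph{Estimation.} Let the transcript have law $\cD^T$, and put $V_K=\max_{k\in[K]}\Reg_{\ell_k}(\cD)\ge0$. The signs are independent and the dyadic increments telescope, so
\[
\E\bigl[(J+1)s_{t,k}w_t\mid r_t,y_t\bigr]=\ell_k(r_t,y_t).
\]
These terms are bounded by $2(J+1)$. Hoeffding's inequality and a union bound give
\[
\E\max_k\bigl|\tilde L_k-\E_\cD[\ell_k]\bigr|=O\bigl(J\sqrt{\log K/n}\bigr).
\]
Also $\E|\tilde\mu-\mu|\le n^{-1/2}$. Hence $\E[V_K-\Reg_{\ell_{\hat k}}(\cD)]=O(\log^{3/2}T/\sqrt T)$. Given $\hat k$, the Phase~3 statistic $\hat L-h_{\hat k}(\hat\mu)$ is within $O(n^{-1/2})$ of $\Reg_{\ell_{\hat k}}(\cD)$ in expectation. Since $V_K\ge0$, we have $|(s-\tau)_+-V_K|\le|s-V_K|+\tau$ for all real $s$. By Jensen's inequality,
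\[
\E|\Cal_T-V_K|\le C\log^{3/2}T/\sqrt T.
\]

It remains to compare $V_K$ with $V$. Clearly $V_K\le V$. Changing a threshold from $\alpha$ to $\alpha'>\alpha$ changes the regret by at most $2(\alpha'-\alpha)+\Pr[\alpha<R\le\alpha']$. Rounding $\alpha$ up to the grid shows that $V_K\to V$ for every $\cD$, and that $V-V_K\le3/\sqrt T$ under the density bound.

Finally, suppose the values of $R$ are more than $1/K$ apart, and let $k/K\le\alpha<(k+1)/K$. If no value lies in $(\alpha,(k+1)/K]$, round $\alpha$ up. Otherwise no value lies in $[k/K,\alpha]$. In that case round down if $k\ge1$. If $k=0$, then $R>\alpha$ always, and the regret at $\alpha$ is at most $1/K$. Thus $V-V_K\le2/K$.
\end{proof}

\section{Full Calibration under Batched Feedback}\label{sec:batch}

By Theorem~\ref{thm:main}, a truthful measure can see beyond U-calibration only if some feedback is withheld. This section determines how much.

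Let $T^*(\eps,B)$ be the least $T$ for which some $B$-truthful measure with values in $[0,1]$ has expectation at most $1/3$ under $\cD^T$ for all calibrated $\cD$, and at least $2/3$ whenever $\smCE(\cD)\ge\eps$. It is $\infty$ if there is no such $T$.

\begin{theorem}[Two thresholds]\label{thm:batch}
Let $0<\eps\le1/16$ and $\omega=\eps^{-4/3}/B$.
\begin{enumerate}
\item For each $B$ there is a law $\cD$ with $\smCE(\cD)\ge1/(6B)$ such that every $B$-truthful measure satisfies $\E_{\cD^T}[\Cal_T]\le\E_{\cD_{1/2}^T}[\Cal_T]$. In particular, $T^*=\infty$ if $B\le1/(6\eps)$.
\item For all $B$, we have $T^*\ge\frac1{12}\exp(c\,\omega)$.
\item If $B\ge80/\eps$, then $T^*\le B^C\exp(C\omega^3)$.
\end{enumerate}
\end{theorem}

Thus, for $B$ at most polynomial in $1/\eps$, the horizon $T^*$ is polynomial in $1/\eps$ when $B\ge\eps^{-4/3}$ and superpolynomial when $B=o(\eps^{-4/3}/\log(1/\eps))$.

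\subsection{Lower Bounds}

In both hard instances the outcome is a fair coin and the report is either $1/2$ or the outcome itself. For a proper loss $\ell$ on $b\le B$ rounds and $A\subseteq[b]$, write $\ell(A,y)$ for the loss of reporting $1/2$ on $A$ and $y_t$ elsewhere. For $A'\subseteq A$, propriety gives
\begin{equation}\label{eq:gap}
D(A',A,y):=\E_{y_{A'}\text{ uniform}}\bigl[\ell(A,y)-\ell(A',y)\bigr]\ge0,
\end{equation}
for every value of $y$ outside $A'$. Indeed, the second report is the honest one when the coordinates in $A'$ are fair and the others are known. In particular $\E[\ell(A,Y)]\le\E[\ell([b],Y)]=\E_{\cD_{1/2}^b}[\ell]$ for uniform $Y$.

\begin{proof}[Proof of Theorem~\ref{thm:batch}, part 1]
Let $\lambda=(\ln2)/B$. Under $\cD$, the report is $Y$, except that when $Y=1$ it is $1/2$ with probability $\lambda$. Then $\smCE(\cD)\ge\E[Y-R]=\lambda/4\ge1/(6B)$.

Subtracting $\ell(\emptyset,y)$ from $\ell$ changes $\E_{\cD^b}[\ell]$ and $\E_{\cD_{1/2}^b}[\ell]$ equally. By \eqref{eq:gap} we may thus assume $\ell(A,y)\ge0$ and $\ell(\emptyset,y)=0$. A pair $(A,y)$ has probability at most $\lambda^{|A|}2^{-b}$. So, with $Y$ uniform,
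\[
\E_{\cD^b}[\ell]\le\sum_{A\ne\emptyset}\lambda^{|A|}\,\E[\ell(A,Y)]\le\bigl((1+\lambda)^b-1\bigr)\E_{\cD_{1/2}^b}[\ell]\le\E_{\cD_{1/2}^b}[\ell].
\]
Apply Lemma~\ref{lem:hybrid} with $\zeta=0$.
\end{proof}

The second lower bound uses a change of measure.

\begin{lemma}\label{lem:change}
Let $P,Q$ be laws on a finite set with $P/Q=1+\xi$, where $|\xi|\le m$ and $b\,\E_Q[\xi^2]\le m$. For every function $G$ with values in $[0,1]$,
\[
\E_{P^b}[G]\le2\,\E_{Q^b}[G]+2\exp(-1/(11m)).
\]
\end{lemma}

\begin{proof}
The claim is trivial for $m>1/2$. Otherwise let $j=1/(2m)\ge1$, and let $L$ be the likelihood ratio of $P^b$ to $Q^b$. Using $\E_Q[\xi]=0$ and $e^u\le1+u+u^2$ for $|u|\le1$, we get $\E_{Q^b}[L^j]\le\exp(bj^2\E_Q[\xi^2])\le e^{1/(4m)}$. Therefore
\[
\E_{Q^b}\bigl[L\,\ind[L>2]\bigr]\le2^{1-j}e^{1/(4m)}\le2e^{-1/(11m)}.
\]
Split $\E_{Q^b}[LG]$ according to whether $L>2$.
\end{proof}

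\begin{proof}[Proof of Theorem~\ref{thm:batch}, part 2]
By part~1 we may assume $B\ge1/(6\eps)$. Put $\delta=2\eps\le1/8$ and $\rho=\delta^{2/3}\le1/4$. Given a fair coin $Y$, a round is
\[
\text{\emph{core} w.p.\ }\tfrac12-\rho,\qquad
\text{\emph{extra} w.p.\ }\rho+\delta(2Y-1),\qquad
\text{\emph{known} w.p.\ }\tfrac12-\delta(2Y-1).
\]
The report is $Y$ in a known round and $1/2$ otherwise. The resulting law $\cD$ has $\smCE(\cD)\ge\E[Y-R]=\eps$.

Fix a proper loss $\ell$ on $b\le B$ rounds with values in $[0,1]$. For uniform $Y$, let
\[
G(A)=\E[\ell([b],Y)-\ell(A,Y)]\in[0,1].
\]
Let $G_\beta$ be the mean of $G(A)$ when $A$ contains each round independently with probability $\beta$.

Let $A'$ be the set of core rounds and $A$ the set of core or extra rounds. The set $A'$ is independent of $Y$, and the core outcomes are uniform given everything else. Hence
\begin{equation}\label{eq:decomp}
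\E_{\cD^b}[\ell]-\E_{\cD_{1/2}^b}[\ell]=-G_{1/2-\rho}+\E[D(A',A,Y)].
\end{equation}

We apply Lemma~\ref{lem:change} twice with $m=4B\delta^{4/3}$. Since $B\ge1/(3\delta)$, we have $m\ge\delta^{1/3}$. Write $\eta=2\exp(-1/(11m))$.

First compare the law of a round's type and outcome with the law in which $\delta$ is replaced by $0$ and $\rho$ is kept. Here $|\xi|\le\delta^{1/3}$ and $\E[\xi^2]=\delta^2/\rho+2\delta^2\le3\delta^{4/3}$. Under the second law, $D$ has mean $G_{1/2-\rho}-G_{1/2}$. As $D\in[0,1]$ by \eqref{eq:gap},
\[
\E[D]\le2(G_{1/2-\rho}-G_{1/2})+\eta.
\]
Next compare $\Ber(1/2-\rho)$ with $\Ber(1/2)$. Here $|\xi|=2\delta^{2/3}\le\delta^{1/3}$ and $\E[\xi^2]=4\delta^{4/3}$. This gives $G_{1/2-\rho}\le2G_{1/2}+\eta$.

So \eqref{eq:decomp} is at most $2\eta$. By Lemma~\ref{lem:hybrid}, a successful measure has $1/3\le2\eta T$. Hence $T\ge\frac1{12}\exp(1/(11m))$, and $1/m$ is a constant multiple of $\omega$.
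\end{proof}

\subsection{Upper Bound}

Let $\kappa(\cD)^2=\E[e^{-|R-R'|}(Y-R)(Y'-R')]$ for two independent draws from $\cD$. This is the squared Laplace kernel calibration error, and it vanishes on calibrated laws. The kernel $e^{-|r-r'|}$ is positive semidefinite, and \citet[Theorem~8.5]{BGHN} show that $\kappa(\cD)\ge\smCE(\cD)/3$.

For a block of $B$ rounds, draw independent fair bits $a_t$ and bits $\beta_t\sim\Ber(1-(r_t-y_t)^2/2)$. Let $X=\sum_ta_t\beta_t$. For $x\in\{0,\dots,B\}$, define
\[
\ell_x(r,y)=\E\Bigl[\frac{\ind[X\ge x]}2\sum_{\substack{t\ne u\\a_t=a_u=0}}e^{-|r_t-r_u|}(y_t-r_t)(y_u-r_u)-(X-x)_+\Bigr].
\]
The sum is over ordered pairs, and $|\ell_x|\le B^2$.

\begin{lemma}\label{lem:blockproper}
Each $\ell_x$ is a proper loss on $B$ rounds.
\end{lemma}

\begin{proof}
Let the outcomes be independent with means $p_t$. Put $d_t=p_t-r_t$ and $X_{-t}=X-a_t\beta_t$. Given the $a_t$, the count $X$ is independent of the outcomes with $a_t=0$. Positive semidefiniteness gives $\sum_{t\ne u}e^{-|r_t-r_u|}d_td_u\ge-\sum_td_t^2$ over any set of rounds. So the first term of $\ell_x$ has expectation at least
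\[
-\frac14\sum_td_t^2\Pr[X_{-t}\ge x].
\]

The second term has expectation $-\Phi(q)$, where $\Phi(q)=\E(X-x)_+$ is a function of the success probabilities
\[
q_t=\Pr[a_t\beta_t=1]=\tfrac12-\tfrac14\bigl(p_t(1-p_t)+d_t^2\bigr).
\]
Honest reporting raises $q_t$ to $q_t^*=q_t+d_t^2/4$. The derivative $\partial_t\Phi=\Pr[X_{-t}\ge x]$ is nondecreasing in $q$. Hence
\[
\Phi(q^*)\ge\Phi(q)+\frac14\sum_td_t^2\Pr[X_{-t}\ge x].
\]
Therefore $\E[\ell_x(r,Y)]\ge-\Phi(q^*)=\E[\ell_x(p,Y)]$.
\end{proof}

\begin{lemma}\label{lem:signal}
If $\cD$ is calibrated, then $\E_{\cD^B}[\ell_x]\le0$ for all $x$. If $\smCE(\cD)\ge\eps$ and $B\ge80/\eps$, then some $x$ has
\[
\E_{\cD^B}[\ell_x]\ge g:=B^{-1}\exp\bigl(-12B\theta^2-2\bigr),\qquad\text{where }\theta=288/(B\eps)^2.
\]
\end{lemma}

\begin{proof}
Let $m=B-2$ and $q=\frac12-\frac14\E(R-Y)^2\in[\frac14,\frac12]$. Then $X$ is binomial with parameters $B,q$. Let $X'$ be its sum over the first $m$ rounds. Conditioning on $a_t=a_u=0$ for each pair gives
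\begin{equation}\label{eq:signal}
\E_{\cD^B}[\ell_x]=\tfrac18B(B-1)\kappa(\cD)^2\Pr[X'\ge x]-\E(X-x)_+.
\end{equation}
This proves the first claim.

For the second, the coefficient of $\Pr[X'\ge x]$ is at least $B^2\eps^2/144=2/\theta$, and $1/\theta\ge22$. Take $x=\lceil(q+\theta)m\rceil\le3m/4$, and let $\pi_j=\Pr[X'=j]$. For $x\le j\le m$,
\[
\frac{\pi_{j+1}}{\pi_j}=\frac{(m-j)q}{(j+1)(1-q)}\le\frac{1-q-\theta}{1-q}\le1-\theta.
\]
Hence $\E(X'-x)_+\le\Pr[X'\ge x]/\theta$. The same ratio formula gives $\pi_{x-1}\le9\pi_x$. Since $X\le X'+2$,
\[
\E(X-x)_+\le\E(X'-x)_++2\Pr[X'\ge x-1]\le(1/\theta+20)\Pr[X'\ge x].
\]
So \eqref{eq:signal} is at least $\pi_x$. The standard lower bound on binomial probabilities, followed by $\mathrm{KL}\le\chi^2$, gives
\[
\pi_x\ge\frac{\exp(-m\,\mathrm{KL}(x/m\,\|\,q))}{m+1}\ge\frac{\exp(-6m(\theta+1/m)^2)}B\ge g.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:batch}, part 3]
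Assign $N=\lceil8B^4g^{-2}\log(3B+3)\rceil$ blocks to each $x\in\{0,\dots,B\}$. Each block assigned to $x$ draws an independent sign with mean $\ell_x/B^2$. Let $\Cal_T$ be the probability that, for some $x$, the average of its $N$ signs exceeds $g/(2B^2)$.

This event is increasing in every sign. So, with the other blocks fixed, $\Cal_T$ is a constant plus a non-negative multiple of one block's $\ell_x$. By Lemmas~\ref{lem:blockproper} and~\ref{lem:local}, it is $B$-truthful. Lemma~\ref{lem:signal}, Hoeffding's inequality and a union bound give the bounds $1/3$ and $2/3$. The horizon is $B(B+1)N$, and $B\theta^2=288^2\omega^3$.
\end{proof}

The next corollary contains both the impossibility theorem of \citet{GHHUW} and the possibility theorem of \citet{HHW} as special cases.

\begin{corollary}
Let $1\le B_T\le T$. A complete and sound sequence in which each $\Cal_T$ is $B_T$-truthful exists if and only if $B_T\to\infty$.
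\end{corollary}

\begin{proof}
If $B_T$ takes one value infinitely often, Theorem~\ref{thm:batch}(1) rules out such a sequence. If $B=B_T\to\infty$, follow the idea of \citet{HHW} on the first block:
\[
\Cal_T=B^{-2}\sum_{t,u\le B}e^{-|r_t-r_u|}(y_t-r_t)(y_u-r_u)\ge0.
\]
Under independent outcomes, its mean is the same non-negative form evaluated at $p-r$, plus $B^{-2}\sum_{t\le B}p_t(1-p_t)$. So it is $B$-truthful. Under $\cD^T$ its mean is $\kappa(\cD)^2+O(1/B)$.
\end{proof}

\section{Correlated Outcomes and General Mechanisms}\label{sec:correlated}

Our positive results give exact truthfulness for independent outcomes. We now show that no guarantee like Proposition~\ref{prop:pathwise} is compatible with exact truthfulness for all joint distributions, whatever the protocol.

Consider any protocol in which the predictor issues forecasts and may also send other messages, make commitments, or answer queries. Call it truthful if, for each belief $Q$ on $\{0,1\}^T$, some optimal plan forecasts the conditional means of $Q$. Let $\Psi(Q,y)\in[0,\infty)$ be the error of that plan on the sequence $y$, averaged over the protocol's coins. Optimality says that $\Psi$ is a proper scoring rule on sequences:
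\begin{equation}\label{eq:seqproper}
\E_{Y\sim Q}[\Psi(Q,Y)]\le\E_{Y\sim Q}[\Psi(Q',Y)]\qquad\text{for all }Q,Q'.
\end{equation}
For $Q(y)>0$, the \emph{transcript} of $(Q,y)$ consists of the pairs $(Q(Y_t=1\mid y_{<t}),y_t)$. The rule $\Psi$ may depend on all of $Q$, not only on the transcript.

\begin{theorem}[No truthful mechanism]\label{thm:mechanism}
Let $\Psi\ge0$ satisfy \eqref{eq:seqproper}. Suppose $\Psi(Q,y)\ge1$ whenever the transcript of $(Q,y)$ has both $V\ge1/40$ and $\smCE\ge1/40$. Then, for the uniform distribution $P$ on $\{0,1\}^T$,
\[
\E_{Y\sim P}[\Psi(P,Y)]\ge\frac1{200}-o(1),
\]
where $o(1)$ depends only on $T$.
\end{theorem}

\begin{proof}
Extend $\Psi$ to nonzero non-negative measures $M$ by normalizing $M$. Define
\[
H(M)=\inf_Q\sum_zM(z)\Psi(Q,z).
\]
This function is concave and non-negative. By \eqref{eq:seqproper}, the infimum is attained at the normalization of $M$. Hence, writing $\delta_y$ for the unit mass at $y$,
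\begin{equation}\label{eq:remove}
H(M-m\delta_y)\le H(M)-m\,\Psi(M,y)\qquad\text{for }0\le m\le M(y).
\end{equation}

\emph{Step 1: a martingale of beliefs.} Define a martingale $1/2,X_0,X_1$ as follows. The variable $X_0$ is $0$ with probability $1/6$ and $3/5$ otherwise. If $X_0=0$, then $X_1=0$. Otherwise $X_1$ is $2/5$ with probability $2/3$ and $1$ with probability $1/3$. Give each history $v\in\{0,1\}^{t-1}$, $t\in[T]$, an independent copy $(X_0^v,X_1^v)$.

Order strings lexicographically. For $y\in\{0,1\}^T$, let $Q^y$ be the random distribution whose forecast at $v\in\{0,1\}^{t-1}$ is
\[
\begin{cases}
1/2,&\text{if }y_{<t}<v,\\
X^v_{y_t},&\text{if }y_{<t}=v,\\
X^v_1,&\text{if }y_{<t}>v.
\end{cases}
\]
As $y$ increases, the forecast at $v$ runs through $1/2,X_0^v,X_1^v$ on a deterministic schedule. Let $\cF_y$ be generated by all the forecasts chosen up to stage $y$. Each probability $Q^y(z)$ is a product of affine functions of the forecasts at distinct histories. By independence, $(Q^y)$ is a martingale with respect to $(\cF_y)$, with mean $P$.

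\emph{Step 2: removing mass.} Let $\lambda=1/200$ and $M^y(z)=Q^y(z)(1-\lambda\ind[z<y])$. If $y'$ is the successor of $y$, then
\[
\E[M^{y'}\mid\cF_y]=M^y-\lambda Q^y(y)\delta_y.
\]
Jensen's inequality and \eqref{eq:remove} give
\[
\E[H(M^{y'})]\le\E[H(M^y)]-\lambda\,\E[Q^y(y)\Psi(M^y,y)].
\]
At the first sequence, $\E[H(M^y)]\le H(P)$ by Jensen's inequality. At the last, use \eqref{eq:remove} and $H\ge0$. Summing over $y$,
\begin{equation}\label{eq:sweep}
H(P)\ge\lambda\sum_y\E[Q^y(y)\Psi(M^y,y)].
\end{equation}

\emph{Step 3: the transcripts.} The weights $Q^y(y)$ in \eqref{eq:sweep} define a probability law on $y$ and the variables $X^v_b$. The forecasts of $Q^y$ along $y$ are the independent variables $X^{y_{<t}}_{y_t}$. So under this law the transcript of $(Q^y,y)$ is distributed as $\cD^T$, where $\cD(x,0)=(1-x)\Pr[X_0=x]$ and $\cD(x,1)=x\Pr[X_1=x]$. Explicitly,
\[
\cD=\tfrac16\delta_{(0,0)}+\tfrac13\delta_{(3/5,0)}+\tfrac29\delta_{(2/5,1)}+\tfrac5{18}\delta_{(1,1)}.
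\]

Since $(1-\lambda)Q^y\le M^y\le Q^y$, the forecasts of $M^y$ along $y$ are within $\lambda$ of those of $Q^y$. None of them crosses $1/2$. So their average loss under $\ell^{1/2}$ converges in probability to $5/18$, while $h_{\ell^{1/2}}\le1/4$. With probability $1-o(1)$, therefore, $V\ge5/18-1/4-o(1)>1/40$.

Next, $(1/2-r)(y-r)$ has mean $1/30$ under $\cD$ and is $3/2$-Lipschitz in $r$. Using the test function $1/2-r$, with probability $1-o(1)$ we get $\smCE\ge1/30-3\lambda/2-o(1)>1/40$.

Thus $\Psi(M^y,y)\ge1$ with probability $1-o(1)$, and \eqref{eq:sweep} gives $H(P)\ge\lambda(1-o(1))$.
\end{proof}

\begin{remark}
Theorem~\ref{thm:mechanism} requires a penalty on every play with a badly miscalibrated transcript. Commitment does allow weaker guarantees. Let $\bar P$ be the uniform mixture of the laws $\Ber(p)^T$, and let $A_Q=\{z:Q(z)<\bar P(z)/T\}$. The rule
\[
\Psi(Q,y)=\ind[y\in A_Q]+\bar P(A_Q^c)/T
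\]
is proper, with honest error $\sum_z\min\{Q(z),\bar P(z)/T\}\le1/T$. It is at least $1$ whenever the cumulative logarithmic loss of $Q$ exceeds that of the best constant report by more than $2\log(T+1)$. We do not know a characterization like Theorem~\ref{thm:main} for this setting.
\end{remark}

\end{document}
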